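\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Realizations for term structure models with jumps]{Finite dimensional realizations for term structure models with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a jump-diffusion in a Hilbert space whose coefficients depend on finitely many non-degenerate benchmarks has a finite dimensional realization if and only if it has an affine one. For term structure models driven by a real L\'evy process with exponential moments we deduce a dichotomy: a realization with random volatility exists if and only if the graph of the cumulant generating function has a polynomial parametrization.
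\end{abstract}
\keywords{Finite dimensional realization, invariant manifold, jump-diffusion, L\'evy term structure model}
\subjclass[2020]{60H15, 91G30, 60G51}
\maketitle

\section{Introduction}

Let $r$ solve a stochastic partial differential equation (SPDE)
\begin{equation}\label{SPDE}
\left\{
\begin{array}{rcl}
dr_t &=& (Ar_t+\alpha(\ell r_t))\,dt+\sum_{j=1}^d\sigma^j(\ell r_t)\,d\beta^j_t\\[2pt]
&&+\int_E\gamma(\ell r_{t-},x)\,(\mu(dt,dx)-F(dx)dt)\\[2pt]
r_0&=&h_0
\end{array}
\right.
\end{equation}
in a separable Hilbert space $H$. Here the $\beta^j$ are Wiener processes, $\mu$ is a Poisson random measure, $A$ generates a $C_0$-semigroup, and the coefficients depend on the state through a continuous linear map $\ell:H\to\R^p$. The example we have in mind is the Heath--Jarrow--Morton (HJM) equation. There $r_t$ is the forward curve, $A$ is the derivative with respect to maturity, $\ell$ lists finitely many benchmark rates, and $\alpha$ is determined by the absence of arbitrage \cite{BDKR}.

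We study the \emph{realization problem}: for which coefficients are the solutions of \eqref{SPDE} described by a bounded number of factors, whatever the initial curve?

For $\gamma=0$, Bj\"ork and Svensson \cite{BS} gave a Lie algebraic criterion. Filipovi\'c and Teichmann \cite{FT,FT-royal} then used a Frobenius theorem in Fr\'echet spaces to prove that, for non-degenerate benchmarks, all generic realizations are affine. For equations with jumps, Filipovi\'c, Tappe and Teichmann \cite{FTT} characterized the invariance of a \emph{given} submanifold with boundary. Their work is our starting point; it does not address which equations possess such submanifolds. Geometric existence conditions for jump models are studied in \cite{Luet,Tappe-thesis}, and Markovian short rates in \cite{ER,GK}.

The work closest to ours is that of Tappe \cite{Tappe} on L\'evy driven HJM equations; see also \cite{PT}. It presupposes that the realization is affine and finds that jumps restrict the volatility severely. For instance, under a condition on the L\'evy measure, a volatility with constant direction has to be constant along the realization. To our knowledge two questions have remained open. Do jumps allow realizations which are not affine? And can a L\'evy driven model with jumps have both a realization and a random volatility? In the Wiener case the latter is achieved by the two-factor model of Cheyette \cite{Cheyette} and Ritchken and Sankarasubramanian \cite{RS}.

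Let us describe the answers. We count factors by the Hausdorff dimension of the support of $r_t$, so that no smooth structure is assumed. We show that this dimension is bounded if and only if there is a closed additive subgroup $G$ of a finite dimensional subspace of $\D(A)$, with identity component $V$, such that for all benchmark values $z$
\begin{align}
\label{c-sigma}&\sigma^j(z)\in V,\quad j=1,\dots,d,\\
\label{c-gamma}&\gamma(z,x)\in G\quad\text{for $F$-almost all $x\in E$,}\\
\label{c-alpha}&Ag+\alpha(z+\ell g)-\alpha(z)\in V,\quad g\in G.
\end{align}
The group $G$ is the direct sum of the linear space $V$ and a lattice. Conditions \eqref{c-sigma} and \eqref{c-gamma} confine the noise to $G$. Condition \eqref{c-alpha} says that the drift moves all points of a coset of $G$ into one and the same coset. Hence $r_t$ is a deterministic curve plus a process in the fixed finite dimensional space $\spn G$, and bond prices are exponential-affine in the factors. The lattice has no counterpart for diffusions.

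The answer to the second question depends on an algebraic property of the driving L\'evy process $L$. Suppose that $\Psi(u)=\log\mathbb{E}[e^{uL_1}]$ is finite near $0$. We prove that $L$ drives some model with a finite dimensional realization and a random volatility if and only if
\begin{equation}\label{poly}
\Psi(P(w))=Q(w)\quad\text{for $w$ near $0$}
\end{equation}
with real polynomials $P,Q$ such that $P(0)=0$ and $P'(0)=1$. Condition \eqref{poly} fails for all processes with jumps of finite activity, and for variance gamma, normal inverse Gaussian and CGMY processes. For these, only deterministic quasi-exponential volatilities remain. It holds for Brownian motion, but also for the inverse Gaussian process and infinitely many other jump processes. Each of them yields explicit factor models, apparently new, with a freely chosen local volatility function.

The proofs have three steps. First, we show that the support of $r_t$ contains the endpoints of certain deterministic controlled paths. Second, we use the initial curve as a further control, which steers the benchmarks at will, and obtain a rank bound for a switched linear system. A maximal rank argument, in the spirit of geometric control theory \cite{Sussmann}, then replaces the Frobenius theorem. Third, in the L\'evy case the admissible volatilities form an algebraic variety, and \eqref{poly} appears when we rescale this variety at infinity.

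Section~\ref{sec-main} contains the precise statements. Section~\ref{sec-support} collects what we need about supports. The infinitesimal analysis is carried out in Section~\ref{sec-inf} and the global analysis in Section~\ref{sec-global}. Section~\ref{sec-levy} treats L\'evy term structure models.

\section{Statement of the main results}\label{sec-main}

We work on a filtered probability space with the usual conditions. It carries independent standard Wiener processes $\beta^1,\dots,\beta^d$ and a Poisson random measure $\mu$ on $\R_+\times E$ with compensator $dt\otimes F(dx)$, where $F$ is $\sigma$-finite. We impose the following conditions.

\begin{itemize}
\item $A$ generates a pseudo-contractive $C_0$-semigroup $(S_t)_{t\ge0}$ on $H$, and $\ker A$ is finite dimensional.

\item The benchmarks $\ell\in L(H;\R^p)$ are non-degenerate: for some $T>0$,
\begin{equation}\label{nondeg}
\text{the functions $t\mapsto\ell S_th$, $h\in H$, are dense in $C([0,T];\R^p)$.}
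\end{equation}

\item The coefficients are defined on a non-empty open convex set $O\subset\R^p$, with $\alpha\in C^1(O;H)$ and $\sigma^j\in C^2(O;H)$.

\item The map $\gamma:O\times E\to H$ is measurable and has the form
\begin{equation}\label{decomp}
\gamma(z,x)=\sum_{i=1}^k\xi_i(x)\phi^i(z)+\gamma^0(z,x),
\end{equation}
where $\xi\in L^2(F;\R^k)$ and $\phi^i,\gamma^0(\cdot,x)\in C^1(O;H)$. For each compact $K\subset O$ the function
\[
\rho_K(x):=\sup_{z\in K}\big(\|\gamma^0(z,x)\|+\|D_z\gamma^0(z,x)\|\big)
\]
belongs to $L^1(F)\cap L^2(F)$.

\item For all $z\in O$ and $x\in E$ we have $\gamma(z,x)\in\D(A)$ and $z+\ell\gamma(z,x)\in O$.
\end{itemize}

\begin{remark}
Condition \eqref{nondeg} plays the role of the non-degeneracy condition of \cite{FT}; it holds for forward rates and yields with distinct maturities (Lemma~\ref{lem-bench}). The form \eqref{decomp}, familiar from \cite{Simon}, covers jumps of finite variation ($k=0$) and equations driven by a finite dimensional square integrable L\'evy process of any variation. The domain $O$ allows for models of Cox--Ingersoll--Ross type.
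\end{remark}

Put $H_O:=\ell^{-1}(O)$. By \cite{FTT-SPDE} and localization, for each $h_0\in H_O$ there is a unique c\`adl\`ag mild solution of \eqref{SPDE} up to the time $\tau$ at which $\ell r$ has left every compact subset of $O$. We denote by $R_t(h_0)\subset H$ the topological support of the measure $\PP(r_t\in\cdot\,,\,t<\tau)$.

\begin{definition}\label{def-FDR}
We say that \eqref{SPDE} has
\begin{enumerate}
\item a \emph{finite dimensional realization} if there are $m\in\mathbb{N}$ and a dense subset $H_*$ of $H_O$ such that $R_t(h_0)$ has Hausdorff dimension at most $m$ for all $h_0\in H_*$ and $t\in(0,T]$;
\item an \emph{affine realization} if there is a finite dimensional subspace $U\subset H$ such that $R_t(h_0)$ lies in a translate of $U$ for all $h_0\in H_O$ and $t>0$.
\end{enumerate}
\end{definition}

\begin{remark}
There is a finite dimensional realization whenever the solutions with $h_0\in H_*$ stay on closed submanifolds with boundary of dimension at most $m$, as in \cite[Theorem~2.8]{FTT}. These may depend on $t$ and $h_0$ in an arbitrary way. Unlike the notion in \cite{FT}, ours involves no foliation and no constant rank condition. On the other hand it is not local: it concerns closed supports and a fixed time interval.
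\end{remark}

Here is the first main result.

\begin{theorem}\label{thm-1}
The following statements are equivalent:
\begin{enumerate}
\item The SPDE \eqref{SPDE} has a finite dimensional realization.
\item The SPDE \eqref{SPDE} has an affine realization.
\item There is a closed additive subgroup $G$ of a finite dimensional subspace of $\D(A)$, with identity component $V$, such that \eqref{c-sigma} and \eqref{c-gamma} hold for all $z\in O$, and \eqref{c-alpha} holds whenever $z,z+\ell g\in O$.
\end{enumerate}
In this case $R_t(h_0)$ lies in a coset of $G$ for all $h_0\in H_O$ and $t>0$.
\end{theorem}

We turn to forward curves. Fix $\vartheta>0$ and, following \cite{Fil}, let $H$ be the space of locally absolutely continuous functions $h:\R_+\to\R$ with $h'\in L^2(e^{\vartheta y}dy)$, normed by
\[
\|h\|^2=h(\infty)^2+\int_0^\infty h'(y)^2e^{\vartheta y}\,dy.
\]
The shifts $S_th=h(t+\cdot)$ form a contraction semigroup with generator $A=d/dy$, whose kernel consists of the constants. Let $H^0:=\{h\in H:h(\infty)=0\}$.

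\begin{example}
In Theorem~\ref{thm-1} one cannot require $G=V$. Take $\ell h=h(0)$, $O=\R$, $d=0$, a Poisson process as noise, the constant curve $\gamma\equiv1$, and $\alpha(z)=\sin(2\pi z)\varphi$, where $\varphi\in H$ is not an exponential polynomial. The group $G=\mathbb{Z}\cdot1$ satisfies \eqref{c-sigma}--\eqref{c-alpha}. A linear space with these properties would contain $\varphi$ and be $A$-invariant, so it could not be finite dimensional.
\end{example}

Let $L$ be a non-deterministic real L\'evy process with L\'evy measure $F$. Suppose that $\Psi(u)=\log\mathbb{E}[e^{uL_1}]$ is finite near $0$, and let $I$ be the largest open interval on which it is finite. A \emph{L\'evy term structure model} \cite{ER,FilTap} is an equation
\begin{equation}\label{HJM}
dr_t=(Ar_t+\alpha(\ell r_t))\,dt+\sigma(\ell r_{t-})\,dL_t
\end{equation}
with the no-arbitrage drift
\begin{equation}\label{drift}
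\alpha(z)=\frac{d}{dy}\Psi(\Sigma(z)),\qquad\Sigma(z)(y):=-\int_0^y\sigma(z)(y')\,dy'.
\end{equation}
We assume \eqref{nondeg} and $\sigma\in C^2(O;H^0)$. For $z\in O$ we further assume that $\sigma(z)\in\D(A)$, that $\Sigma(z)$ maps $[0,\infty]$ into $I$, and that $z+x\,\ell\sigma(z)\in O$ for all $x\in\supp F$. Then \eqref{HJM} is a special case of \eqref{SPDE}; see Section~\ref{sec-levy}.

\begin{definition}
The process $L$ is of \emph{polynomial type} if \eqref{poly} holds for some real polynomials $P,Q$ with $P(0)=0$ and $P'(0)=1$.
\end{definition}

The second main result is the following dichotomy.

\begin{theorem}\label{thm-2}
The following statements are true:
\begin{enumerate}
\item Let $L$ not be of polynomial type. Then \eqref{HJM} has a finite dimensional realization if and only if there is a finite dimensional $A$-invariant subspace $V\subset\D(A)$ such that
\begin{equation}\label{rigid}
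\sigma(z)\in V\quad\text{and}\quad\sigma(z+\ell v)=\sigma(z)\quad\text{whenever $v\in V$ and $z,z+\ell v\in O$.}
\end{equation}
In this case $\sigma(\ell r_t)$ is almost surely constant on $\{t<\tau\}$, for all $h_0$ and $t$.

\item Let $L$ be of polynomial type, $n:=\max(\deg P,\deg Q)$ and $\lambda>\vartheta/2$. There is $\delta>0$ such that for every $f\in C^2(\R^p;[-\delta,\delta])$ the model with
\begin{equation}\label{model}
\Sigma(z)(y)=P\big(f(z)(1-e^{-\lambda y})\big)
\end{equation}
has an affine realization with $U=\spn\{e^{-\lambda y},\dots,e^{-n\lambda y}\}$. If $\ell h=h(0)$ and $f$ is positive and strictly increasing, then its volatility is not deterministic.
\end{enumerate}
In particular, $L$ drives a model with a finite dimensional realization and a random volatility if and only if it is of polynomial type.
\end{theorem}

The criterion is easy to check for the usual driving processes.

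\begin{proposition}\label{prop-list}
The following processes are of polynomial type:
\begin{enumerate}
\item[(a)] Brownian motion;
\item[(b)] one-sided tempered stable processes with rational index in $(0,2)\setminus\{1\}$, such as the inverse Gaussian process, with or without a Brownian part;
\item[(c)] the symmetric processes with L\'evy density $K_\nu(|x|)/|x|$, where $K_\nu$ is the modified Bessel function and $\nu\in\{2/3,4/3\}$.
\end{enumerate}
The following processes are not:
\begin{enumerate}
\item[(d)] all processes with $0<F(\R)<\infty$;
\item[(e)] gamma, variance gamma, bilateral gamma and Meixner processes;
\item[(f)] normal inverse Gaussian processes, and two-sided tempered stable (CGMY) processes with index in $(0,2)\setminus\{1\}$.
\end{enumerate}
\end{proposition}

\begin{example}
For Brownian motion, \eqref{model} is the model of \cite{Cheyette,RS}. Now let $L$ be the inverse Gaussian subordinator with $\Psi(u)=1-\sqrt{1-2u}$. Then \eqref{poly} holds with $P(w)=w-w^2/2$ and $Q(w)=w$ for all $w<1$. Take $f=-s$, where $s\ge0$ is any bounded $C^2$ function, and put $s_t:=s(\ell r_t)$. We obtain the arbitrage-free two-factor model
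\begin{align*}
r_t(y)&=h_0(t+y)+Z^1_te^{-\lambda y}+Z^2_te^{-2\lambda y},\\
dZ^1_t&=-\lambda(Z^1_t+s_t)\,dt+\lambda(s_{t-}+s_{t-}^2)\,dL_t,\\
dZ^2_t&=-2\lambda Z^2_t\,dt-\lambda s_{t-}^2\,dL_t,
\end{align*}
with $Z_0=0$. It fits every initial curve. Its volatility runs along a parabola in $U$, which is why it escapes the restrictions found in \cite{Tappe}.
\end{example}

\section{Notation and auxiliary results about supports}\label{sec-support}

The aim of this section is Proposition~\ref{prop-support}. It is a version, for \eqref{SPDE}, of one inclusion in the support theorems of Nakayama \cite{Nakayama} and Simon \cite{Simon}.

We write $\gamma_x:=\gamma(\cdot,x)$ and make two normalizations. After a linear change of $\xi$ and moving the integrable components into $\gamma^0$, we may assume that
\begin{equation}\label{reduced}
\int_E|\langle w,\xi\rangle|\,dF=\infty\quad\text{for all $w\in\R^k\setminus\{0\}$.}
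\end{equation}
After removing an $F$-null set from $E$, we may assume that each $\gamma_x$ lies in the support of the image of $F$ under $x\mapsto\gamma_x$. Here $C(O;H)$ carries the separable metrizable topology of locally uniform convergence. We set
\begin{equation}\label{def-a}
a(z):=\alpha(z)-\frac12\sum_{j=1}^dD\sigma^j(z)\ell\sigma^j(z)-\int_E\gamma^0(z,x)F(dx),
\end{equation}
so that $a\in C^1(O;H)$. The maps $\sigma^1,\dots,\sigma^d,\phi^1,\dots,\phi^k$ are denoted by $X^1,\dots,X^{d+k}$.

To \emph{localize} to a compact set $K\subset O$ means to multiply all coefficients by a function in $C_c^\infty(O)$ which equals $1$ on $K$. The localized equation has bounded Lipschitz coefficients, and its solution agrees with $r$ as long as the benchmarks stay in $K$. Since the semigroup is pseudo-contractive, stochastic convolutions satisfy the usual $L^2$ maximal inequality \cite{HS}.

\begin{lemma}\label{lem-chain}
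If $h_1\in R_s(h_0)\cap H_O$ and $h_2\in R_t(h_1)$, then $h_2\in R_{s+t}(h_0)$.
\end{lemma}

\begin{proof}
Let $B$ be an open neighborhood of $h_2$ and $p(h):=\PP(r^{(h)}_t\in B,\,t<\tau)$. This is the supremum over compact $K\subset O$ of the probability that the localized solution ends in $B$, while its benchmarks and their left limits stay in the interior of $K$. That event is open for uniform convergence, and the localized solution depends continuously on $h$, uniformly on $[0,t]$ in probability. So $p$ is lower semicontinuous, and hence positive near $h_1$. The claim follows from the Markov property.
\end{proof}

\begin{lemma}\label{lem-density}
Let $c\in\R^k$ and let $\rho\in L^1(F)\cap L^2(F)$ be non-negative. There are measurable $q_n:E\to[0,2]$, each equal to $1$ outside a set of finite measure, with
\[
\int_E\xi\,(q_n-1)\,dF=c\quad\text{and}\quad\int_E(|\xi|^2+\rho+\rho^2)\,q_n\,dF\to0.
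\]
\end{lemma}

\begin{proof}
Choose $E_n\downarrow\emptyset$ with $F(E\setminus E_n)<\infty$. Consider the vectors $\int\xi\psi\,dF$, where $|\psi|\le1$ and $\psi$ vanishes outside a subset of $E_n$ of finite measure. They form a convex set, whose support function is infinite in every direction by \eqref{reduced}. This set is therefore $\R^k$. Pick $\psi$ with $\int\xi\psi\,dF=c+\int_{E\setminus E_n}\xi\,dF$ and put $q_n:=(1+\psi)1_{E_n}$.
\end{proof}

We use the following consequence of \cite{Nakayama}. Let $b:H\to H$ be bounded and Lipschitz, and let $b^1,\dots,b^d\in C^2(H;H)$ be bounded with bounded first and second derivatives. Then for each $c\in\R^d$ the mild solution of
\[
h'=Ah+b(h)-\frac12\sum_jDb^j(h)b^j(h)+\sum_jc_jb^j(h)
\]
belongs to the support, in $C([0,t];H)$, of the mild solution of $d\bar r=(A\bar r+b(\bar r))dt+\sum_jb^j(\bar r)d\beta^j$ with the same initial value.

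\begin{lemma}\label{lem-flow}
Let $c\in\R^{d+k}$, and let $h:[0,t]\to H_O$ be a mild solution of
\begin{equation}\label{control}
h'=Ah+a(\ell h)+\sum_ic_iX^i(\ell h).
\end{equation}
Then $h(t)\in R_t(h(0))$.
\end{lemma}

\begin{proof}
Localize to a compact neighborhood of $\ell h([0,t])$, and let $\rho$ be the bound for $\gamma^0$ on the support of the cutoff. Take $q_n$ from Lemma~\ref{lem-density} for the vector $(c_{d+1},\dots,c_{d+k})$. There is a probability measure $\PP_n\ll\PP$ on $\mathcal{F}_t$ under which the $\beta^j$ are still Wiener processes and $\mu$ has compensator $ds\otimes q_nF$. Under $\PP_n$ the nonlinear drift of $r$ is
\[
\Big(\alpha-\int_E\gamma^0\,dF+\sum_{i=1}^kc_{d+i}\phi^i\Big)+\int_E\gamma^0q_n\,dF.
\]
Let $\bar r$ be the diffusion with volatilities $\sigma^j$ whose nonlinear drift is the term in brackets. Its law does not depend on $n$.

The last integral tends to $0$ uniformly in $z$, and so does $\int\|\gamma\|^2q_n\,dF$. The maximal inequality and Gronwall's lemma give $\mathbb{E}_n\sup_{s\le t}\|r_s-\bar r_s\|^2\to0$. By Nakayama's theorem, $\sup_s\|\bar r_s-h(s)\|<\epsilon$ with positive probability for every $\epsilon>0$. So $\sup_s\|r_s-h(s)\|<2\epsilon$ has positive probability under $\PP_n$ for large $n$, and hence under $\PP$. For small $\epsilon$ the localization is inactive on this event.
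\end{proof}

\begin{lemma}\label{lem-jump}
For $h\in H_O$ and $x\in E$, the distance from $h+\gamma_x(\ell h)$ to $R_\delta(h)$ tends to $0$ as $\delta\downarrow0$.
\end{lemma}

\begin{proof}
Localize to a compact neighborhood of the points $\ell h$ and $\ell h+\ell\gamma_x(\ell h)$, and let $\epsilon>0$ be small. By our normalization there is a set $B$ with $0<F(B)<\infty$ such that $\|\gamma_{x'}(z)-\gamma_x(\ell h)\|<\epsilon$ for all $x'\in B$ and all $z$ near $\ell h$. Condition on the event that $\mu$ has exactly one atom in $[0,\delta]\times B$, which has positive probability. The rest of the noise is independent of the atoms with marks in $B$. Its contribution to the mild solution, and that of all drift terms, tends to $0$ uniformly on $[0,\delta]$ in conditional probability. Thus, for all small $\delta$, we have $\delta<\tau$ and $\|r_\delta-h-\gamma_x(\ell h)\|<3\epsilon$ with positive probability.
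\end{proof}

A \emph{controlled path} is a c\`adl\`ag function $h:[0,t]\to H_O$ with left limits in $H_O$ and the following structure. At finitely many times $s_j\in(0,t)$ it satisfies $h(s_j)=h(s_j-)+\gamma_{x_j}(\ell h(s_j-))$ for some $x_j\in E$. Between these times it is a mild solution of \eqref{control} with a piecewise constant control $c$.

\begin{proposition}\label{prop-support}
Every controlled path satisfies $h(t)\in R_t(h(0))$.
\end{proposition}

\begin{proof}
Without jumps this follows from Lemmas~\ref{lem-chain} and \ref{lem-flow}. By induction, assume that $h(s-)\in R_s(h(0))$ for the last jump time $s$. Lemmas~\ref{lem-chain} and \ref{lem-jump} provide points $h_\delta\in R_{s+\delta}(h(0))$ with $h_\delta\to h(s)$. Solve \eqref{control} on $[s+\delta,t]$ starting from $h_\delta$. The endpoints lie in the closed set $R_t(h(0))$ and converge to $h(t)$.
\end{proof}

\section{Infinitesimal analysis of the realization problem}\label{sec-inf}

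In this section we assume that \eqref{SPDE} has a finite dimensional realization, with $m$ and $H_*$ as in Definition~\ref{def-FDR}. For $z\in O$ and $x\in E$ we put
\[
A_z:=A+Da(z)\ell,\qquad\kappa_x(z):=A\gamma_x(z)+a(z+\ell\gamma_x(z))-a(z).
\]
As a bounded perturbation of $A$, the operator $A_z$ generates a $C_0$-semigroup $(S^z_t)_{t\ge0}$. Our goal is the following result.

\begin{theorem}\label{thm-inf}
There is a finite dimensional subspace $V^0\subset\D(A)$ such that for all $z\in O$, $x\in E$ and $i\le d+k$
\[
X^i(z)\in V^0,\quad\kappa_x(z)\in V^0,\quad D\gamma_x(z)\R^p\subset V^0,\quad A_zV^0\subset V^0.
\]
\end{theorem}

We first describe the linearization of a controlled path along which the benchmarks are prescribed.

\begin{definition}
A \emph{move} is a pair $(J,v)\in L(H)\times H$ of one of the following kinds, where $z\in O$:
\begin{enumerate}
\item[(W)] $(S^z_t,\,0)$, with a \emph{waiting time} $t\ge0$;
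\item[(C)] $(\Id,\,X^i(z))$, with $i\le d+k$;
\item[(J)] $(\Id+D\gamma_x(z)\ell,\ \kappa_x(z)-D\gamma_x(z)w)$, with $x\in E$ and $w\in\R^p$.
\end{enumerate}
A \emph{program} $\pi$ is a finite sequence of moves $(J_1,v_1),\dots,(J_n,v_n)$ whose waiting times are left as variables. We collect them in a vector $\bt$ with sum $|\bt|$, and define
\[
J_\pi(\bt):=J_n\cdots J_1,\qquad U_\pi(\bt):=\spn\{J_n\cdots J_{j+1}v_j:1\le j\le n\}.
\]
\end{definition}

\begin{proposition}\label{prop-rank}
For every program $\pi$ and $|\bt|<T$ we have $\dim U_\pi(\bt)\le m$.
\end{proposition}

\begin{proof}
\emph{Step 1: a reference path.} Let $\eta>0$ be small. We build a path $\zeta:[0,t_\eta]\to O$ from one piece for each move.
\begin{itemize}
\item For (W), the path equals $z$ during the waiting time.
\item For (C), it equals $z$ on an interval $I_j$ of length $\eta$.
\item For (J), we set $\zeta(s)=z+(s-s_j)w$ on an interval $[s_j-\eta,s_j)$, and $\zeta(s_j)=z+\ell\gamma_x(z)$.
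\end{itemize}
Consecutive pieces are joined by line segments of duration $\eta$, and we end with a constant piece of duration $\eta$. As $O$ is open and convex, $\zeta$ stays in a compact subset of $O$. Moreover $t_\eta<T$ for small $\eta$. Denoting the data of the moves (J) by $z_j,x_j$, let
\[
Y(s):=\int_0^sS_{s-u}a(\zeta(u))\,du+\sum_{s_j\le s}S_{s-s_j}\gamma_{x_j}(z_j),\qquad g:=\zeta-\ell Y.
\]
The jumps of $\zeta$ and $\ell Y$ cancel, so $g$ is continuous.

\emph{Step 2: a family of perturbations.} Introduce a parameter $\theta_j\in[0,\epsilon]$ for each move of kind (C) or (J), where $\epsilon<\eta$. Let $Y^\theta$ be the mild solution of
\begin{equation}\label{Ytheta}
Y'=AY+a(g+\ell Y)+\sum_ic_i^\theta X^i(g+\ell Y),\qquad Y(0)=0,
\end{equation}
with jumps $\gamma_{x_j}(g+\ell Y_-)$ at the times $s_j-\theta_j$. On $I_j$ the control $c^\theta$ equals $\theta_j/\eta$ in the coordinate $i$ belonging to the move, and it is zero otherwise. Then $Y^0=Y$. For small $\epsilon$, Gronwall's lemma shows that $g+\ell Y^\theta$ stays in a compact subset of $O$ and that $f(\theta):=Y^\theta(t_\eta)$ is continuous. It also shows that both facts persist, and that $f$ changes uniformly little, under a uniformly small change of $g$.

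By \eqref{nondeg} we can approximate $g$ uniformly by functions $s\mapsto\ell S_sh_0$ with $h_0\in H_*$. If such a function replaces $g$ in \eqref{Ytheta}, then $S_sh_0+Y^\theta(s)$ is a controlled path starting at $h_0$. By Proposition~\ref{prop-support}, we conclude:
\begin{equation}\label{approx}
\parbox{0.8\textwidth}{$f$ is a uniform limit of continuous maps, each of which takes its values in a set of Hausdorff dimension at most $m$.}
\end{equation}

\emph{Step 3: the derivative at $\theta=0$.} Let $\Phi(s',s)$ be the propagator of the linear equation $\Delta'=A_{\zeta(s)}\Delta$ with the jumps $\Delta(s_j)=J_j\Delta(s_j-)$. By convention, $\Phi(\cdot,s_j)$ starts after the jump. We claim that
\begin{equation}\label{expansion}
f(\theta)=f(0)+\sum_j\theta_jv_j^\eta+o(|\theta|),
\end{equation}
where $v_j^\eta=\eta^{-1}\int_{I_j}\Phi(t_\eta,s)v_j\,ds$ for (C) and $v_j^\eta=\Phi(t_\eta,s_j)v_j$ for (J).

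Put $\Delta:=Y^\theta-Y$. Outside the windows $[s_j-\theta_j,s_j]$ the claim is the usual differentiability of mild solutions with respect to initial values and parameters. Consider one window, with data $z,x,w$ and left endpoint $b=s_j-\theta_j$. By induction, $\Delta(b-)=\Delta_0+o(|\theta|)$, where $\Delta_0$ is the linear term at time $s_j-$. We have
\begin{align*}
\Delta(s_j)={}&S_{\theta_j}\Delta(b-)+S_{\theta_j}\gamma_x\big(z-\theta_jw+\ell\Delta(b-)\big)-\gamma_x(z)\\
&+\int_b^{s_j}S_{s_j-u}\big(a(\zeta(u)+\ell\Delta(u))-a(\zeta(u))\big)\,du.
\end{align*}
As $\theta\to0$, we have $\zeta\to z$ and $\Delta\to\gamma_x(z)$ uniformly on $[b,s_j)$. The vector $\Delta_0$ is a linear function of $\theta$, and $\gamma_x(z)\in\D(A)$. Strong continuity of the semigroup therefore gives
\[
\Delta(s_j)=(\Id+D\gamma_x(z)\ell)\Delta_0+\theta_j\big(\kappa_x(z)-D\gamma_x(z)w\big)+o(|\theta|).
\]
This proves \eqref{expansion}.

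\emph{Step 4: the rank.} Suppose that $m+1$ of the vectors $v_j^\eta$ are linearly independent. Set the other parameters to zero, and let $\Pi\in L(H;\R^{m+1})$ map these vectors to the standard basis. For small $\epsilon'$ the map $\theta\mapsto\Pi(f(\epsilon'\theta)-f(0))/\epsilon'$ is within $1/8$ of the identity on $[0,1]^{m+1}$. By Brouwer's theorem, the image of any continuous map within $1/4$ of the identity contains $[1/4,3/4]^{m+1}$. Since $\Pi$ is Lipschitz, this contradicts \eqref{approx}.

So the $v_j^\eta$ span at most $m$ dimensions. As $\eta\to0$, the propagators over the pieces of length $\eta$ tend strongly to $\Id$. Hence $v_j^\eta\to J_n\cdots J_{j+1}v_j$, and the bound passes to the limit.
\end{proof}

Neither the operators $S^z_t$ nor the jump operators need be injective. Appending a move to a program may therefore lower the dimension. Putting a move in front never does, and the next proof uses only this.

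\begin{proof}[Proof of Theorem~\ref{thm-inf}]
For a program $\pi$ let
\[
d(\pi):=\inf_{\epsilon>0}\,\sup_{|\bt|<\epsilon}\dim U_\pi(\bt)\le m.
\]
Fix $\pi$ for which this number takes its largest value $d_*$, and choose $\bt_n\to0$ with $\dim U_\pi(\bt_n)=d_*$. Define the linear space
\[
Z:=\{v\in H:J_\pi(\bt_n)v\in U_\pi(\bt_n)\text{ for all large }n\}.
\]
The operators $J_\pi(\bt_n)$ converge strongly to $J_\pi(0)$. This is a finite rank perturbation of $\Id$, so its kernel $N$ is finite dimensional. Let $Z_0\subset Z$ be a finite dimensional subspace with $Z_0\cap N=\{0\}$. For large $n$ the operator $J_\pi(\bt_n)$ maps $Z_0$ injectively into $U_\pi(\bt_n)$. Hence $\dim Z\le d_*+\dim N<\infty$.

Let $\pi'$ be any program. Running first $\pi'$ and then $\pi$ produces the space $U_\pi(\bt)+J_\pi(\bt)U_{\pi'}(\bt')$. By the maximality of $d_*$, it has dimension at most $d_*$ for all small $\bt,\bt'$. Taking $\bt=\bt_n$, we see that $U_{\pi'}(\bt')\subset Z$ for all small $\bt'$. Thus the spaces
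\[
\spn\bigcup_{|\bt'|<\epsilon}U_{\pi'}(\bt')
\]
lie in $Z$ for small $\epsilon$. They decrease as $\epsilon\downarrow0$, so they are eventually equal to some $V_{\pi'}$. Let $V^0\subset Z$ be the sum of all $V_{\pi'}$.

Programs with a single move show that $V^0$ contains $X^i(z)$ and $\kappa_x(z)-D\gamma_x(z)w$ for all $w$. This gives the first three assertions. If $\pi''$ is $\pi'$ followed by a move (W) at $z$, then $U_{\pi''}(\bt',s)=S^z_sU_{\pi'}(\bt')$. Hence $S^z_sV_{\pi'}\subset V_{\pi''}\subset V^0$ for small $s$. Finitely many $V_{\pi'}$ span $V^0$, so $V^0$ is invariant under $S^z_s$ for small $s$, and then for all $s$. A strongly continuous semigroup on a finite dimensional space is differentiable. Therefore $V^0\subset\D(A_z)=\D(A)$ and $A_zV^0\subset V^0$.
\end{proof}

\section{Global analysis of the realization problem and proof of the first main result}\label{sec-global}

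Theorem~\ref{thm-inf} controls the derivatives of the jump sizes, but not yet the jump sizes themselves. Let $V^0$ be the space it provides, and write $\equiv$ for congruence modulo $V^0$. Fix $z_0\in O$. Since $O$ is connected,
\begin{equation}\label{gamma-const}
\gamma_x(z)\equiv\gamma_x(z_0),\quad z\in O,\ x\in E.
\end{equation}
Let $G_0\subset\D(A)$ be the additive group generated by $V^0$ and the vectors $\gamma_x(z_0)$, $x\in E$.

\begin{lemma}\label{lem-cocycle}
If $g\in G_0$ and $z,z+\ell g\in O$, then $Ag+a(z+\ell g)-a(z)\in V^0$.
\end{lemma}

\begin{proof}
On the convex set $\D(A)\cap H_O$ define $\nu(h):=Ah+a(\ell h)$. Its derivative in a direction $v\in V^0$ is $A_{\ell h}v\in V^0$. Hence $h\equiv h'$ implies $\nu(h)\equiv\nu(h')$. The maps $\Gamma_x(h):=h+\gamma_x(\ell h)$ preserve $\D(A)\cap H_O$, and
\[
\nu(\Gamma_xh)-\nu(h)=\kappa_x(\ell h)\equiv0,\qquad\Gamma_xh\equiv h+\gamma_x(z_0).
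\]
By \eqref{nondeg} and the density of $\D(A)$ there is $h\in\D(A)$ with $\ell h=z$. Write $g\equiv\sum_i\gamma_{x_i}(z_0)-\sum_j\gamma_{x'_j}(z_0)$. Apply all the $\Gamma_{x_i}$ to $h$, and all the $\Gamma_{x'_j}$ to $h+g$. The two results are congruent. Therefore $\nu(h+g)\equiv\nu(h)$.
\end{proof}

\begin{lemma}\label{lem-span}
The linear span of $G_0$ is finite dimensional.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-cocycle} with $z=z_0$, we have $\operatorname{dist}(Ag,V^0)\le C|\ell g|$ for all $g\in G_0$ with $|\ell g|$ small. So the homomorphism $g\mapsto Ag+V^0$ has the form $\chi(\ell g)$, where $\chi:\ell G_0\to H/V^0$ is additive and uniformly continuous. It extends continuously to the closure of $\ell G_0$, which is isomorphic to some $\R^i\times\mathbb{Z}^j$. The range of a continuous additive map on such a group spans a finite dimensional space. Thus $AG_0$ has a finite dimensional span. So does $G_0$, because $\ker A$ is finite dimensional.
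\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
(1) $\Rightarrow$ (3): Let $G$ be the closure of $G_0$ in the finite dimensional space $\spn G_0\subset\D(A)$. Its identity component $V$ contains $V^0$. Theorem~\ref{thm-inf} and \eqref{gamma-const} give \eqref{c-sigma} and \eqref{c-gamma}. Since $O$ is open, Lemma~\ref{lem-cocycle} extends by continuity to all $g\in G$.

It remains to replace $a$ by $\alpha$. The maps $\sigma^j$, $D\sigma^j$ and $\phi^i$ take values in $V^0$. By \eqref{decomp} and \eqref{gamma-const}, $\gamma^0(z,x)$ is independent of $z$ modulo $V^0$. So \eqref{def-a} shows that $\alpha-a$ is constant modulo $V^0$, and \eqref{c-alpha} follows.

(3) $\Rightarrow$ (2): Write $G=V\oplus\Lambda$ with a discrete subgroup $\Lambda$ such that $V\cap\spn\Lambda=\{0\}$, and put $U:=\spn G$. Let $\Pi:H\to V$ be a bounded projection which vanishes on $\Lambda$. By continuity in $z$, condition \eqref{c-gamma} holds for all $z$ outside a single null set. For such $x$ the vector $(\Id-\Pi)\gamma(z,x)\in\Lambda$ is continuous in $z$, and hence equal to some $\lambda(x)$. As $\lambda\in L^2(F)$ and $\Lambda$ is discrete, we have $F(\lambda\ne0)<\infty$.

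Let $r'$ be a solution with the same initial value $h_0$, driven by an independent copy $(\beta',\mu')$ of the noise, with lifetime $\tau'$. For a process $h$ denote by $dN(h)$ the two noise terms of \eqref{SPDE} evaluated along $h$. Define $dN'(h)$ in the same way with $(\beta',\mu')$. Consider the $U$-valued equation
\[
dZ=\Pi\big(AZ+\alpha(\ell r'+\ell Z)-\alpha(\ell r')\big)\,dt+dN(r'+Z)-dN'(r'),\quad Z_0=0.
\]
It has a unique solution until one of $\ell r'$ and $\ell(r'+Z)$ has left every compact subset of $O$. The compensators of the lattice components cancel, so that
\[
(\Id-\Pi)Z_t=\int_0^t\int_E\lambda(x)\,(\mu-\mu')(ds,dx)\in\Lambda.
\]
Thus $Z$ takes values in $G$, and by \eqref{c-alpha} the projection $\Pi$ may be omitted from its equation. Consequently $r'+Z$ is a mild solution of \eqref{SPDE} driven by $(\beta,\mu)$. By uniqueness, $r_t-r'_t=Z_t\in G$ almost surely on $\{t<\tau\wedge\tau'\}$. Since $r$ and $r'$ are independent and $G$ is closed, we obtain $R_t(h_0)-R_t(h_0)\subset G$. This proves (2) and the last assertion.

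(2) $\Rightarrow$ (1): This is clear.
\end{proof}

\section{Analysis of L\'evy term structure models and proof of the second main result}\label{sec-levy}

From now on $H$ is the space of forward curves. We first check that the usual benchmarks are admissible.

\begin{lemma}\label{lem-bench}
Let $0\le y_1<\dots<y_p$. Suppose that each $\ell_ih$ is either the forward rate $h(y_i)$ or, if $y_i>0$, the yield $y_i^{-1}\int_0^{y_i}h$. Then \eqref{nondeg} holds for small $T$.
\end{lemma}

\begin{proof}
For small $T$ the intervals $[y_i,y_i+T]$ have disjoint interval neighborhoods $N_i$ in $\R_+$, with $N_i\cap[0,T]=\emptyset$ in the case of a yield. Given a smooth function $g$ on $[0,T]$, extend $g(\cdot-y_i)$ to a smooth function $\tilde g$ with compact support in $N_i$. Put $h_i=\tilde g$ for a forward rate and $h_i=y_i\tilde g'$ for a yield. Then $\ell_iS_th_i=g(t)$, and $\ell_jS_th_i=0$ for $j<i$. So the components of any smooth $\R^p$-valued function can be matched one after another.
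\end{proof}

Adding a linear drift to $L$ changes neither equation \eqref{HJM} nor the property of being of polynomial type. We may thus assume that $L$ is centered, with Brownian variance $c\ge0$. Then \eqref{HJM} has the form \eqref{SPDE} with $\sigma^1=\sqrt c\,\sigma$, $E=\supp F$ and $\gamma(z,x)=x\sigma(z)$.

By Hardy's inequality, integration from $0$ is a bounded map $H^0\to H$. Moreover $H$ is a Banach algebra under an equivalent norm, $H^0$ is a closed ideal, and $\Psi$ is analytic on $I$. Hence $\alpha=-\sigma\Psi'(\Sigma)$ belongs to $C^2(O;H^0)$, and all conditions of Section~\ref{sec-main} hold. Note also that $A$ maps $\D(A)$ into $H^0$ and is injective on $\D(A)\cap H^0$.

The next two lemmas are the algebraic core of Theorem~\ref{thm-2}.

\begin{lemma}\label{lem-rescale}
Let $\mathcal{B}$ and $\mathcal{C}$ be finite dimensional spaces of power series without constant term. Suppose that $\Psi\circ\Sigma\in\mathcal{C}$ for infinitely many $\Sigma\in\mathcal{B}$. Then there is a complex polynomial $P\ne0$ with $P(0)=0$ such that $\Psi\circ P$ is a polynomial.
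\end{lemma}

\begin{proof}
Complexify both spaces. Choose $N$ such that the elements of $\mathcal{B}$ and of $\mathcal{C}$ are determined by their coefficients of order at most $N$. In each space, every higher coefficient is then a fixed linear combination of these. Write
\[
\Sigma=\sum_{j\ge1}s_jy^j,\qquad\Psi\circ\Sigma=\sum_{j\ge1}t_jy^j.
\]
Each $t_j$ is a polynomial in $s_1,\dots,s_j$. It is homogeneous of degree $j$ when $s_i$ is given the weight $i$. Therefore $\{\Sigma\in\mathcal{B}:\Psi\circ\Sigma\in\mathcal{C}\}$ is a complex affine algebraic set. Being infinite, it is unbounded.

Choose $\Sigma_n$ in this set, with coefficients $s_{n,j}$ and $t_{n,j}$, such that
\[
M_n:=\max_{j\le N}|s_{n,j}|^{1/j}\to\infty.
\]
For $j\le N$ both $s_{n,j}$ and $t_{n,j}$ are $O(M_n^j)$. It follows that for each $j>N$ both are $O(M_n^N)$. Along a subsequence, the series $\Sigma_n(y/M_n)$ thus converge coefficientwise to a polynomial $P$ of degree at most $N$. It is non-zero by the choice of $M_n$. The series $\Psi(\Sigma_n(y/M_n))$ converge coefficientwise to $\Psi\circ P$, and their coefficients of order $j>N$ tend to $0$.
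\end{proof}

\begin{lemma}\label{lem-real}
If a polynomial $P$ as in Lemma~\ref{lem-rescale} exists, then $L$ is of polynomial type.
\end{lemma}

\begin{proof}
Put $Q:=\Psi\circ P$. By the polynomial form of L\"uroth's theorem \cite[Section~1.2]{Schinzel}, a subfield of $\C(w)$ which contains $\C$ and a non-constant polynomial is generated by a polynomial. So $\C(P,Q)=\C(R)$ for a polynomial $R$ with $R(0)=0$. Then $P=P_1\circ R$ and $Q=Q_1\circ R$ with rational functions $P_1,Q_1$. These are polynomials because $R$ maps $\C$ onto $\C$. Since $R$ is an open map, $\Psi\circ P_1=Q_1$ near $0$. Replacing $(P,Q)$ by $(P_1,Q_1)$, we may assume that
\begin{equation}\label{birational}
w=W(P(w),Q(w))\quad\text{for a rational function $W$.}
\end{equation}
In particular $(P,Q)$ is injective outside a finite set. As $Q=\Psi\circ P$ near $0$, the polynomial $P$ is injective on a punctured neighborhood of $0$. So $P'(0)\ne0$, and we rescale $w$ to have $P'(0)=1$.

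Since $\Psi$ is real, the polynomials $\bar P,\bar Q$ with conjugate coefficients also satisfy \eqref{poly}. The germ $\varphi:=P^{-1}\circ\bar P$ has the properties
\[
\varphi(0)=0,\quad\varphi'(0)=1,\quad P\circ\varphi=\bar P,\quad Q\circ\varphi=\bar Q.
\]
By \eqref{birational}, $\varphi=W(\bar P,\bar Q)$ is rational. The identity $P\circ\varphi=\bar P$ shows that it has degree one and no finite pole. Hence $\varphi(w)=w$, and $P$ and $Q$ are real.
\end{proof}

To apply these lemmas we need to know that the curves in a realization are determined by their Taylor series. This follows from a generalized Riccati equation.

\begin{lemma}\label{lem-riccati}
Suppose that \eqref{HJM} has a finite dimensional realization. Then the group $G$ in Theorem~\ref{thm-1} can be chosen in $H^0$. One of the following cases occurs:
\begin{enumerate}
\item[(i)] $\sigma(O)\subset V$;
\item[(ii)] $\sigma$ is constant and non-zero modulo $V$, and $x_0\sigma(O)\subset G$ for some $x_0\in\supp F\setminus\{0\}$.
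\end{enumerate}
Moreover, all elements of $U:=V+\spn\sigma(O)$ are real analytic on $[0,\infty)$.
\end{lemma}

\begin{proof}
Since $\sigma$, $\alpha$ and $A$ take values in $H^0$, the group $G\cap H^0$ also satisfies \eqref{c-sigma}--\eqref{c-alpha}. Suppose that (i) fails. Then $c=0$, so $F\ne0$, and \eqref{c-gamma} provides $x_0$. As $G/V$ is discrete and $O$ is connected, we obtain (ii).

Fix $z_0\in O$. Choose a basis $v_1,\dots,v_n$ of $U$ consisting of a basis of $V$ and, in case (ii), of $x_0\sigma(z_0)$. Put $B_i(y):=\int_0^yv_i$ and $\mathcal{B}:=\spn\{B_1,\dots,B_n\}$. Then $\Sigma$ and its derivative take values in $\mathcal{B}$. Integrating \eqref{c-alpha} over $[0,y]$ and using \eqref{drift}, we get
\begin{equation}\label{integrated}
g-g(0)+\Psi(\Sigma(z+\ell g))-\Psi(\Sigma(z))\in\mathcal{B}
\end{equation}
for $g\in G$ and $z,z+\ell g\in O$. For $v_i\in V$ we differentiate in the direction $v_i$ and find
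\[
B_i'-v_i(0)+\Psi'(\Sigma(z_0))\,D\Sigma(z_0)\ell v_i\in\mathcal{B}.
\]
For $v_i=x_0\sigma(z_0)$ we use \eqref{integrated} itself, with $z=z_0$ and $g=v_i$. Together these relations form an autonomous system $B'=\mathcal{R}(B)$, where $\mathcal{R}$ is analytic on a neighborhood of the range of $B$. So $B$ is analytic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
(1) If \eqref{rigid} holds, then $\alpha(z+\ell v)=\alpha(z)$, so $G=V$ satisfies \eqref{c-sigma}--\eqref{c-alpha}. By Theorem~\ref{thm-1}, $R_t(h_0)$ lies in a coset of $V$. The function $\sigma\circ\ell$ is constant on the intersection of this coset with $H_O$.

Conversely, assume that there is a finite dimensional realization. Take $G$, $V$, $U$ and $\mathcal{B}$ as in Lemma~\ref{lem-riccati} and its proof. Fix $z\in O$, and let $\mathcal{C}$ be the span of $\mathcal{B}$, of $\Psi(\Sigma(z))$ and of the functions $g-g(0)$ with $g\in U$. Both $\mathcal{B}$ and $\mathcal{C}$ are finite dimensional spaces of analytic functions vanishing at $0$, which we identify with their Taylor series. By \eqref{integrated} we have $\Psi(\Sigma(z+\ell g))\in\mathcal{C}$ for $g\in G\cap U$ with $z+\ell g\in O$. As $L$ is not of polynomial type, Lemmas~\ref{lem-rescale} and \ref{lem-real} show that
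\begin{equation}\label{finite}
\{\sigma(z+\ell g):g\in G\cap U,\ z+\ell g\in O\}\quad\text{is finite.}
\end{equation}
The set $\{v\in V:z+\ell v\in O\}$ is convex, so $\sigma(z+\ell v)=\sigma(z)$ on it. The same then holds for $\alpha$, and \eqref{c-alpha} gives $AV\subset V$.

It remains to exclude case (ii) of Lemma~\ref{lem-riccati}. Define recursively
\[
z_{j+1}:=z_j+x_0\,\ell\sigma(z_j)\in O,\qquad g_j:=x_0\sum_{i<j}\sigma(z_i)\in G\cap U.
\]
Then $z_j=z_0+\ell g_j$ and $g_j\in jx_0\sigma(z_0)+V$. From \eqref{c-alpha} and $AV\subset V$ we obtain
\[
jx_0A\sigma(z_0)+\alpha(z_j)-\alpha(z_0)\in V,\quad j\in\mathbb{N}.
\]
By \eqref{finite} the sequence $\alpha(z_j)$ takes finitely many values. Hence $A\sigma(z_0)\in V$. But $A$ is injective on $\D(A)\cap H^0$, so $AV=V$ and therefore $\sigma(z_0)\in V$. This contradicts (ii).

(2) Choose $\delta$ such that $P([-\delta,\delta])\subset I$ and \eqref{poly} holds on $[-\delta,\delta]$. Put $b(y):=1-e^{-\lambda y}$. By \eqref{drift},
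\[
\sigma(z)=-\frac{d}{dy}P(f(z)b),\qquad\alpha(z)=\frac{d}{dy}Q(f(z)b).
\]
Both lie in the shift-invariant space $U\subset\D(A)\cap H^0$, and both are bounded in $z$. So $\tau=\infty$, and the mild formulation gives $r_t\in S_th_0+U$.

Now let $\ell h=h(0)$, and let $f$ be positive and strictly increasing. Suppose that $\sigma_t:=\sigma(\ell r_t)$ is deterministic for all $t$. Since $\sigma(z)(0)=-\lambda f(z)$, the short rate $r_t(0)$ is deterministic as well. However, the mild formulation shows that its variance is
\[
\operatorname{Var}(L_1)\int_0^t\sigma_s(t-s)^2\,ds,
\]
which is positive for small $t$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-list}]
Adding a polynomial to $\Psi$ does not affect \eqref{poly}. This settles (a), and it allows us to ignore drifts and Brownian parts.

(b) After a reflection, $\Psi(u)=C((1-u/M)^{k/n}-1)$. Take $P(w)=M\big(1-(1-w/(nM))^n\big)$.

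(c) For $|u|<1$, formula 6.661.1 of \cite{GR} gives
\[
\Psi'(u)=2\int_0^\infty\sinh(ux)K_\nu(x)\,dx=\frac{\pi\sin(\nu\arcsin u)}{\sin(\pi\nu/2)\sqrt{1-u^2}}.
\]
So $\Psi(u)=C(1-\cos(\nu\arcsin u))$. With $w=3\sin\varphi$ and $P(w)=w-4w^3/27=\sin3\varphi$, we get $\Psi(P(w))=C(1-\cos3\nu\varphi)$. For $3\nu\in\{2,4\}$ this is a polynomial in $w$.

(d), (e) Assume \eqref{poly}. The product $\prod_{P(w)=u}(X-Q(w))$, with roots counted by multiplicity, is a polynomial in $X$ and $u$. It vanishes at $X=\Psi(u)$ for small $u$, and hence on the whole strip $\{\operatorname{Re}u\in I\}$. So for each $u$ in the strip there is $w\in\C$ with $(u,\Psi(u))=(P(w),Q(w))$. It follows that $\Psi$ is bounded on bounded subsets of the strip. This fails in case (e), where $\Psi$ tends to infinity at a finite endpoint of $I$. It also follows that $|\Psi(u)|\to\infty$ as $u\to i\infty$. This fails in case (d), where we may take $\Psi(u)=\int(e^{ux}-1)F(dx)$.

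(f) Up to an affine function, $\Psi(u)$ equals
\[
C\sqrt{(M_+-u)(M_-+u)}\quad\text{or}\quad C_+(M_+-u)^Y+C_-(M_-+u)^Y,
\]
with non-zero constants, $M_\pm>0$ and $Y\notin\mathbb{Z}$. A simple root of $P=M_+$ or of $P=-M_-$ would be a branch point of the analytic continuation of $\Psi\circ P$. If this function is a polynomial, all these roots are therefore multiple. Each of the two equations then accounts for at least $\frac12\deg P$ zeros of $P'$, counted with multiplicity. This is impossible, since $\deg P'<\deg P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDKR} Bj\"ork, T., Di Masi, G., Kabanov, Y., Runggaldier, W. (1997): Towards a general theory of bond markets. \textit{Finance and Stochastics} {\bf 1}(2), 141--174.

\bibitem{BS} Bj\"ork, T., Svensson, L. (2001): On the existence of finite dimensional realizations for nonlinear forward rate models. \textit{Mathematical Finance} {\bf 11}(2), 205--243.

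\bibitem{Cheyette} Cheyette, O. (1992): Term structure dynamics and mortgage valuation. \textit{Journal of Fixed Income} {\bf 1}(4), 28--41.

\bibitem{ER} Eberlein, E., Raible, S. (1999): Term structure models driven by general L\'evy processes. \textit{Mathematical Finance} {\bf 9}(1), 31--53.

\bibitem{Fil} Filipovi\'c, D. (2001): \textit{Consistency problems for Heath--Jarrow--Morton interest rate models.} Springer, Berlin.

\bibitem{FilTap} Filipovi\'c, D., Tappe, S. (2008): Existence of L\'evy term structure models. \textit{Finance and Stochastics} {\bf 12}(1), 83--115.

\bibitem{FTT-SPDE} Filipovi\'c, D., Tappe, S., Teichmann, J. (2010): Jump-diffusions in Hilbert spaces: Existence, stability and numerics. \textit{Stochastics} {\bf 82}(5), 475--520.

\bibitem{FTT} Filipovi\'c, D., Tappe, S., Teichmann, J. (2014): Invariant manifolds with boundary for jump-diffusions. \textit{Electronic Journal of Probability} {\bf 19}. arXiv:1202.1076.

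\bibitem{FT} Filipovi\'c, D., Teichmann, J. (2003): Existence of invariant manifolds for stochastic equations in infinite dimension. \textit{Journal of Functional Analysis} {\bf 197}(2), 398--432.

\bibitem{FT-royal} Filipovi\'c, D., Teichmann, J. (2004): On the geometry of the term structure of interest rates. \textit{Proceedings of the Royal Society A} {\bf 460}, 129--167.

\bibitem{GK} Gapeev, P.~V., K\"uchler, U. (2006): On Markovian short rates in term structure models driven by jump-diffusion processes. \textit{Statistics \& Decisions} {\bf 24}(2), 255--271.

\bibitem{GR} Gradshteyn, I.~S., Ryzhik, I.~M. (2007): \textit{Table of integrals, series, and products.} Seventh edition, Academic Press.

\bibitem{HS} Hausenblas, E., Seidler, J. (2008): Stochastic convolutions driven by martingales: Maximal inequalities and exponential integrability. \textit{Stochastic Analysis and Applications} {\bf 26}(1), 98--119.

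\bibitem{Luet} L\"utkebohmert, E. (2004): Finite dimensional realizations for Heath, Jarrow and Morton type forward interest rate models with jumps. BiBoS preprint 04-11-164.

\bibitem{Nakayama} Nakayama, T. (2004): Support theorem for mild solutions of SDE's in Hilbert spaces. \textit{J. Math. Sci. Univ. Tokyo} {\bf 11}(3), 245--311.

\bibitem{PT} Platen, E., Tappe, S. (2015): Real-world forward rate dynamics with affine realizations. \textit{Stochastic Analysis and Applications} {\bf 33}(4), 573--608.

\bibitem{RS} Ritchken, P., Sankarasubramanian, L. (1995): Volatility structures of forward rates and the dynamics of the term structure. \textit{Mathematical Finance} {\bf 5}(1), 55--72.

\bibitem{Schinzel} Schinzel, A. (2000): \textit{Polynomials with special regard to reducibility.} Cambridge University Press.

\bibitem{Simon} Simon, T. (2000): Support theorem for jump processes. \textit{Stochastic Processes and their Applications} {\bf 89}(1), 1--30.

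\bibitem{Sussmann} Sussmann, H.~J. (1973): Orbits of families of vector fields and integrability of distributions. \textit{Transactions of the American Mathematical Society} {\bf 180}, 171--188.

\bibitem{Tappe-thesis} Tappe, S. (2005): \textit{Finite dimensional realizations for term structure models driven by semimartingales.} Dissertation, Humboldt-Universit\"at zu Berlin.

\bibitem{Tappe} Tappe, S. (2012): Existence of affine realizations for L\'evy term structure models. \textit{Proceedings of the Royal Society A} {\bf 468}, 3685--3704. arXiv:1907.02363.

\end{thebibliography}

\end{document}
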